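\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem,stmaryrd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\title{Rado's theorem for graphs and for vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\eqdef}{\stackrel{\text{\tiny{def}}}{=}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\sub}[1]{\llbracket #1\rrbracket}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\cP}{\mathcal{P}}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\lex}{lex}

\begin{document}
\maketitle

\begin{abstract}
We determine which systems of homogeneous linear equations have, in every finite edge-coloring of the complete graph on $\N$, a solution that spans a monochromatic clique. This settles a problem of Parrish.

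The result follows from a characterization of the partition regular linear systems whose unknowns are vectors in $\Z^d$ and whose coefficients are arbitrary matrices. The characterization answers a question of Bergelson, Johnson and Moreira in the case of finitely generated abelian groups. It also holds over every infinite field.
\end{abstract}

\section{Statement of results}
\paragraph{Monochromatic cliques.}
Rado's theorem \cite{rado} describes the systems $Ax=0$ that have a monochromatic solution in every finite coloring of $\N$. Here $A$ is a rational matrix and $x=(x(1),\dotsc,x(k))$. A finite sequence $z=(z_1,\dotsc,z_T)$ of solutions gives one word $z(i)\eqdef z_1(i)\dotsb z_T(i)$ for each unknown. Rado's criterion asks for a sequence of rational solutions such that every $z(i)$ has a nonzero letter, and its first nonzero letter is $1$. Grouping the unknowns by the position of that letter yields the familiar columns condition.

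Parrish \cite{parrish1,parrish2} raised the problem of doing the same for colorings of edges. The system $Ax=0$ is \emph{graph-regular} if every finite edge-coloring of the complete graph on $\N$ admits a solution whose $k$ entries are distinct and span a monochromatic clique. Parrish showed that the equations defining an affine cube are graph-regular, a fact also proved by Bukh and Sevekari \cite{bs}. For general systems he found a necessary condition and a different sufficient one. We give the exact answer. As colors play no role for $k\leq 2$, we leave that case aside.

\begin{theorem}\label{thm:graph}
Let $k\geq 3$. The system $Ax=0$ is graph-regular if and only if $(1,\dotsc,1)$ is a solution and there is a sequence $z$ of rational solutions such that the words $z(1),\dotsc,z(k)$ are distinct and
\begin{enumerate}[label=\textup{(C)}]
\item for any two of these words, at the first position where they differ, one has the letter $0$ and the other has the letter $1$.
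\end{enumerate}
\end{theorem}

For instance, the five words $003$, $110$, $100$, $010$, $101$ show that
\begin{equation}\label{eq:five}
u_1+u_2+2u_3=u_4+3u_5
\end{equation}
is graph-regular. Affine cubes do not explain this, because every solution of \eqref{eq:five} in $\{0,1\}^5$ has $u_3=u_5$.

In the language of words, the necessary condition of \cite{parrish2} relaxes (C) to (C$^-$): the two letters differ by $1$. The sufficient condition strengthens (C) to (C$^+$): in addition, all earlier letters of the two words are in $\{0,1\}$. The truth lies strictly in between.

\begin{proposition}
Theorem~\ref{thm:graph} becomes false if \textup{(C)} is replaced by \textup{(C$^-$)} or by \textup{(C$^+$)}.
\end{proposition}
\begin{proof}
Consider the equations $b_i-a_i=a_1-a_2-a_3+a_4$, for $i=1,\dotsc,4$, in eight unknowns. The three solutions $a=b=(0,0,1,1)$, then $a=b=(0,1,0,1)$, and then $a=(1,0,0,0)$, $b=(2,1,1,1)$ satisfy (C$^-$). Given a sequence as in Theorem~\ref{thm:graph}, look at its first solution with $a\neq b$. There $\{a_i,b_i\}=\{0,1\}$ for all $i$, and $b_i-a_i$ does not depend on $i$. So $a_1=\dotsb=a_4$, and the equations force $a=b$, a contradiction.

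Next take the system in $25$ unknowns whose solutions are the arrays $x_{ij}=u_i+v_j$ with $u$ and $v$ solving \eqref{eq:five}. Concatenating the five words above in all $25$ ways gives (C). Suppose some sequence with distinct words satisfies (C$^+$). Look at its first solution in which $u_3\neq u_5$ or $v_3\neq v_5$, say the former. For each $i$, the words of $x_{i3}$ and $x_{i5}$ agree before this position, so $x_{i3}\in\{0,1\}$ here. Then $(x_{13},\dotsc,x_{53})\in\{0,1\}^5$ solves \eqref{eq:five} and has $x_{33}\neq x_{53}$, which is impossible.
\end{proof}

\paragraph{Systems with matrix coefficients.}
An edge is a point of $\Z^2$, and sharing a vertex is a linear relation between two such points. This leads to the systems
\begin{equation}\label{eq:system}
A_1x(1)+\dotsb+A_kx(k)=0,
\end{equation}
in which the $A_i$ are rational matrices with $d$ columns and the unknowns $x(i)$ are vectors. Given a coloring of vectors, a solution is \emph{monochromatic} if $x(1),\dotsc,x(k)$ have the same color.

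Bergelson, Johnson and Moreira \cite{bjm} studied equations whose coefficients are endomorphisms of a commutative group or semigroup. They proved a sufficient condition modeled on Rado's, and asked for a necessary and sufficient one. Byszewski and Krawczyk \cite{bk} treated modules over commutative rings, which covers the systems built from commuting $d\times d$ blocks. As far as we know, no criterion for general matrices was available even for $d=2$.

One cannot simply treat the $A_i$ as columns in Rado's condition. Consider the system whose solutions are the triples
\begin{equation}\label{eq:triple}
\tbinom{a}{b},\quad \tbinom{b}{c},\quad \tbinom{a+b}{c}.
\end{equation}
No nonzero solution is made of the vectors $\binom00$ and $\binom11$, so no nonempty subfamily of the $A_i$ sums to zero. Yet, as we will see, every finite coloring of $\Z^2\setminus\{0\}$ has a monochromatic solution.

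Let $w=w_1\dotsb w_T$ be a word whose letters are vectors. A position $t$ is a \emph{pivot} of $w$ if $w_t$ is not in the linear span of $w_1,\dotsc,w_{t-1}$. The \emph{skeleton} $\sk(w)$ is the word formed by the letters at the pivots. For example, the skeleton of $\binom00\binom11\binom55\binom01\binom72$ is $\binom11\binom01$. Deleting letters at non-pivots does not change the skeleton. Call a sequence $z$ of solutions of \eqref{eq:system} \emph{coherent} if the words $z(1),\dotsc,z(k)$ have the same skeleton. Their pivots need not be the same.

\begin{theorem}\label{thm:vector}
The system \eqref{eq:system} has a monochromatic solution in every finite coloring of $\Z^d\setminus\{0\}$ if and only if it has a coherent sequence of rational solutions, not all zero.
\end{theorem}

For $d=1$ the skeleton is the first nonzero letter, and we recover Rado's criterion. For \eqref{eq:triple}, letting $(a,b,c)$ run through the standard basis gives three words with skeleton $\binom10\binom01$.

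\paragraph{Solutions subject to inequalities.}
To require that the unknowns be positive or distinct, we need a finer statement, which is our main result. Call a word with real letters \emph{positive} if it has a nonzero letter and its first nonzero letter is positive. For a linear form $\ell$ in the $kd$ coordinates of $x$, put $\ell(z)\eqdef\ell(z_1)\dotsb\ell(z_T)$, regarded as a word.

\begin{theorem}\label{thm:main}
For a finite set $\cL$ of rational linear forms, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every finite coloring of $\Z^d$ admits a monochromatic solution $x$ of \eqref{eq:system} such that $\ell(x)>0$ for all $\ell\in\cL$.
\item There is a coherent sequence $z$ of rational solutions such that $\ell(z)$ is positive for all $\ell\in\cL$.
\item There is such a sequence of real solutions, with skeletons taken over $\R$.
\end{enumerate}
\end{theorem}

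Taking all the coordinates for $\cL$ gives the criterion for colorings of $\N^d$. The theorem also shows that (a) is decidable. Indeed, we may discard the positions that are pivots of none of the words $z(i)$ and $\ell(z)$. This leaves $T\leq kd+\abs{\cL}$, so (c) is a first-order statement about $\R$, and Tarski's decision procedure \cite{tarski} applies.

To deduce the earlier theorems, note the following. If a finite union of sets of solutions has a monochromatic member in every finite coloring, then so does one of these sets; otherwise take the common refinement of the bad colorings. A solution with $x(1)\neq 0$ makes one of the coordinates of $\pm x(1)$ positive, and a nonzero coherent sequence does the same. So Theorem~\ref{thm:vector} follows by giving $0$ a color of its own.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
By the same remark, $Ax=0$ is graph-regular if and only if the unknowns can be renumbered so that every finite edge-coloring has a monochromatic solution with $0<x(1)<\dotsb<x(k)$. The tuples $\bigl(\binom{x(i)}{x(j)}\bigr)_{i<j}$ with $Ax=0$ form a rational subspace, and hence are the solutions of a system \eqref{eq:system} with $d=2$. By Theorem~\ref{thm:main}, graph-regularity thus means that, after renumbering, some sequence $z$ of rational solutions of $Ax=0$ has two properties:
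\[
0<_{\lex}z(1)<_{\lex}\dotsb<_{\lex}z(k),
\]
and the words $\binom{z(i)}{z(j)}$ over $\Q^2$, for $i<j$, have a common skeleton.

Given a sequence as in Theorem~\ref{thm:graph}, number the words in lexicographic order and put the solution $(1,\dotsc,1)$ in front. Both properties then hold, the skeleton being $\binom11\binom01$.

Conversely, let $z$ have both properties, and let $\binom ab$ be the first letter of the skeleton. If $ab=0$, then the first nonzero letters of $z(1),\dotsc,z(k)$ occupy distinct positions. These words are then linearly independent, so $A=0$ and the standard basis of $\Q^k$ satisfies (C). If $ab\neq 0$, then the first nonzero letters all occupy one position. The letter of $z(2)$ there is $b$ by the pair $(1,2)$, and is $a$ by the pair $(2,3)$. Hence $a=b$, and $(1,\dotsc,1)$ is a solution. The second pivot of $\binom{z(i)}{z(j)}$ is now the first position where $z(i)$ and $z(j)$ differ. Its letter $\binom ce$ is the same for all $i<j$. Replacing every letter $y$ of every $z(i)$ by $(y-c)/(e-c)$, we obtain (C).
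\end{proof}

\paragraph{Other fields.}
The criterion does not depend on the arithmetic of $\Z$.
\begin{theorem}\label{thm:field}
Let $K$ be an infinite field and let the $A_i$ be matrices over $K$. The system \eqref{eq:system} has a monochromatic solution in every finite coloring of $K^d\setminus\{0\}$ if and only if it has a coherent sequence of solutions over $K$, not all zero.
\end{theorem}

\paragraph{Sources of the method.}
Our construction of monochromatic solutions follows the plan of Bukh and Sevekari \cite{bs}. They use a canonical parameter word to pass to a subcube on which an ordering or a coloring is uniform. To obtain a clique, they select words all of whose pairs look alike and read them as integers in a fixed base. We allow the letters of a parameter word to be linear forms, and then ``alike'' comes to mean ``with the same skeleton''. The resulting Lemma~\ref{lem:uniform} is, for words over $\Q$, a form of Deuber's theorem \cite{deuber}. Over a finite field it is a form of the Graham--Leeb--Rothschild theorem \cite{glr}; see \cite{bllm} for a version in terms of echelon forms. The way we use the Hales--Jewett theorem in its proof is adapted from Spencer \cite{spencer}.

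For the converse we compare orders of magnitude, as is usual for Rado's theorem. This recovers a letter of the skeleton only modulo the preceding letters, which is the difference between (C$^-$) and (C). We recover the letter itself by assigning limits to unbounded functions. The use of characters for this purpose is akin to the colorings of Rado \cite{rado} and Straus \cite{straus} for inhomogeneous equations.

\paragraph{Paper organization.}
In Section~\ref{sec:uniform} we make colorings uniform and prove that (b) implies (a). Section~\ref{sec:converse} leads from (a) to (c) and from (c) to (b). Section~\ref{sec:other} treats infinite fields and finitely generated abelian groups, and Section~\ref{sec:open} lists some questions.

\section{Uniform colorings}\label{sec:uniform}
In this section $V$ is a vector space over an arbitrary field $K$. A \emph{$T$-parameter word} is a word $p$ whose letters are $K$-linear forms in the variables $*_1,\dotsc,*_T$. If $w$ is a word of length $T$ over any $K$-vector space, then $p\sub{w}$ denotes the result of substituting $w_t$ for $*_t$ throughout $p$. We call $p$ \emph{canonical} if $\sk(p)=*_1\dotsb *_T$.

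Suppose $p$ is canonical, with pivots $s_1<\dotsb<s_T$. Then $p\sub{w}$ has the letter $w_t$ in position $s_t$, and each of its remaining letters is a linear combination of those $w_t$ that precede it. Therefore
\begin{equation}\label{eq:sk}
\sk(p\sub{w})=\sk(w).
\end{equation}
In particular, substituting one canonical word into another gives a canonical word. The next lemma says that a finite coloring can be made to see nothing beyond this invariant.

\begin{lemma}\label{lem:uniform}
For every finite set $S\subseteq V^T$ and every $r$, there are $n$ and a finite set $\cP$ of canonical $T$-parameter words of length $n$ such that the following holds. For every $r$-coloring $\chi$ of $V^n$ there is $p\in\cP$ such that, for $w\in S$, the color $\chi(p\sub{w})$ depends only on $\sk(w)$.
\end{lemma}

Besides Ramsey's theorem, the proof needs one classical result.
\begin{lemma}[Hales--Jewett theorem \cite{hj}]
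For every finite alphabet $\Phi$ and every $r$ there is $h$ such that every $r$-coloring of $\Phi^h$ admits a word $\lambda\in(\Phi\cup\{*\})^h$, containing $*$, for which all words obtained by replacing every $*$ by one and the same letter of $\Phi$ have the same color.
\end{lemma}

We first allow the color to depend on the positions of the pivots as well. Let $w^\circ$ be the word obtained from $w$ by changing the letters at all non-pivots to $0$.

\begin{lemma}\label{lem:weak}
Lemma~\ref{lem:uniform} holds with $w^\circ$ in place of $\sk(w)$.
\end{lemma}
\begin{proof}
We use induction on $T$, for all $S$ and $r$ at once. For $T=0$ the empty word serves as $p$. Let $T\geq 1$, and write each $w\in S$ as $\bar w a$, where $a$ is the last letter. Let $\bar S$ be the set of the prefixes $\bar w$, and let $\Sigma$ consist of the last letters and $0$. The induction hypothesis for $\bar S$ and $r^{\abs{\Sigma}}$ colors provides $\bar n$ and $\bar\cP$. Put
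\[
U\eqdef\{\bar p\sub{\bar w} : \bar p\in\bar\cP,\ \bar w\in\bar S\}.
\]
Suppose that $\bar p\in\bar\cP$ and that $T$ is not a pivot of $w=\bar wa\in S$. By \eqref{eq:sk}, the letters of $\bar p\sub{\bar w}$ have the same span as those of $\bar w$. So $a=\phi(\bar p\sub{\bar w})$ for some linear form $\phi$ in $*_1,\dotsc,*_{\bar n}$. Let $\Phi$ consist of the zero form and one such $\phi$ for every such pair $(\bar p,w)$. Take $h$ from the Hales--Jewett theorem for the alphabet $\Phi$ and $r^{\abs{U}}$ colors, and set $n\eqdef\bar n+h$.

Now let $\chi$ be an $r$-coloring of $V^n$. Color $\phi_1\dotsb\phi_h\in\Phi^h$ by the tuple
\[
\bigl(\chi(u\,\phi_1(u)\dotsb\phi_h(u))\bigr)_{u\in U},
\]
and let $\lambda$ be the word given by the Hales--Jewett theorem. Rename its wildcard $*_{\bar n+1}$. Then $q\eqdef *_1\dotsb *_{\bar n}\lambda$ is a canonical $(\bar n+1)$-parameter word of length $n$, and
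\begin{equation}\label{eq:erase}
\chi\bigl(q\sub{u\,\phi(u)}\bigr)=\chi\bigl(q\sub{u\,0}\bigr)\qquad\text{for all }u\in U,\ \phi\in\Phi.
\end{equation}
Color each $u\in V^{\bar n}$ by $\bar\chi(u)\eqdef\bigl(\chi(q\sub{ua})\bigr)_{a\in\Sigma}$, and let $\bar p\in\bar\cP$ be the word that the induction hypothesis gives for $\bar\chi$. The word $p\eqdef q\sub{\bar p\,{*_T}}$ is canonical. It belongs to a finite set $\cP$ that does not depend on $\chi$, since there are finitely many choices for $\lambda$ and $\bar p$.

Let $w=\bar wa\in S$, and write $w^\circ=\bar w^\circ a'$. With $u=\bar p\sub{\bar w}$ we have
\[
\chi(p\sub{w})=\chi(q\sub{ua})=\chi(q\sub{ua'}).
\]
The last equality is trivial if $T$ is a pivot of $w$, and is \eqref{eq:erase} otherwise. The right side is the entry of $\bar\chi(u)$ indexed by $a'$, and $\bar\chi(u)$ depends only on $\bar w^\circ$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
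Let $\mathcal{S}$ be the set of skeletons of the words in $S$. By repeated use of Ramsey's theorem, choose $M$ so that, whenever for each $\sigma\in\mathcal S$ we are given an $r$-coloring of the $\abs{\sigma}$-subsets of $\{1,\dotsc,M\}$, some $T$-subset is homogeneous for all these colorings.

For $J=\{j_1<j_2<\dotsb\}\subseteq\{1,\dotsc,M\}$, let $e_J$ be the canonical word of length $M$ with $*_t$ in position $j_t$ and zeros elsewhere. Apply Lemma~\ref{lem:weak} to the set of all words $e_I\sub{w}$ and $e_J\sub{\sigma}$, where $w\in S$, $\abs{I}=T$, $\sigma\in\mathcal S$ and $\abs{J}=\abs{\sigma}$. Given $\chi$, let $p'$ be the resulting word. For each $\sigma$, color $J$ by $\chi(p'\sub{e_J\sub{\sigma}})$, and let $I$ be a $T$-set that is homogeneous for all these colorings.

Take $p\eqdef p'\sub{e_I}$; there are again finitely many possibilities for it. If $w\in S$ has skeleton $\sigma$, then $(e_I\sub{w})^\circ=(e_J\sub{\sigma})^\circ$ for some $J\subseteq I$. Hence $\chi(p\sub{w})=\chi(p'\sub{e_J\sub{\sigma}})$, which depends only on $\sigma$.
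\end{proof}

\begin{proposition}\label{prop:suff}
In Theorem~\ref{thm:main}, \textup{(b)} implies \textup{(a)}.
\end{proposition}
\begin{proof}
Let $\chi$ be an $r$-coloring of $\Z^d$, and extend it arbitrarily to $V=\Q^d$. Take $n$ and $\cP$ from Lemma~\ref{lem:uniform} for $S=\{z(1),\dotsc,z(k)\}$. For a word $w$ of length $n$ over a rational vector space, put
\[
\pi(w)\eqdef D\sum_{s=1}^n B^{n-s}w_s.
\]
Here $D\in\N$ is a common denominator for the letters of all $p\sub{z}$ with $p\in\cP$. The finitely many words $p\sub{\ell(z)}$, with $p\in\cP$ and $\ell\in\cL$, are positive by \eqref{eq:sk}. We choose $B\in\N$ so large that $\pi$ maps them all to positive numbers.

Let $p\in\cP$ be the word given by the lemma for $\chi\circ\pi$, and let $x\eqdef\pi(p\sub{z})$. Then $x$ is integral, and it solves \eqref{eq:system}, being a linear combination of $z_1,\dotsc,z_T$. We have $\ell(x)=\pi(p\sub{\ell(z)})>0$. As $z$ is coherent, the vectors $x(i)=\pi(p\sub{z(i)})$ have the same color.
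\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:converse}
With Theorem~\ref{thm:field} in mind, we work over a local field $F$, that is, a nondiscrete locally compact field. We use only that $F$ has an absolute value whose closed balls are compact, an element $\beta$ with $\abs{\beta}>1$, and a nonzero continuous additive homomorphism $\psi\colon F\to\R/\Z$. For Theorem~\ref{thm:main} one needs just $F=\R$, where we take $\beta=2$ and $\psi(y)=y\bmod 1$. We give $F^d$ the maximum norm.

\begin{proposition}\label{prop:nec}
Let \eqref{eq:system} be a system over $F$. Let $X$ be a set of its solutions that has a monochromatic member in every finite coloring of $F^d$, and let $\cL$ be a finite set of linear forms that vanish nowhere on $X$. Then there is a coherent sequence $z$ of solutions over $F$ such that $\ell(z)$ has a nonzero letter for each $\ell\in\cL$. If $F=\R$ and all the forms are positive on $X$, then all the words $\ell(z)$ are positive.
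\end{proposition}

For a finite coloring $\chi$, let $X_\chi$ be the set of monochromatic members of $X$. Any finitely many of these sets intersect, as a common refinement of the colorings shows. Fix an ultrafilter on $X$ that contains them all. The words ``almost everywhere'' and all limits refer to this ultrafilter, with $x\in X$ as the variable. Every function from $X$ to a compact Hausdorff space $Y$ has a limit. Moreover,
\begin{equation}\label{eq:same}
\lim g(x(i))\ \text{ does not depend on $i$, for every }g\colon F^d\to Y.
\end{equation}
Indeed, two distinct limits would have disjoint neighborhoods $O,O'$. If $\chi(v)$ records whether $g(v)\in O$, then almost no $x$ would lie in $X_\chi$.

We extend \eqref{eq:same} to unbounded functions.
\begin{lemma}\label{lem:lim}
There is an $F$-linear functional $\Lim$ on the space of all functions $X\to F$ such that
\begin{enumerate}[label=\textup{(L\arabic*)}]
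\item $\Lim f=\lim f$ whenever $f$ has a limit in $F$;
\item $\Lim g(x(i))$ does not depend on $i$, for every $g\colon F^d\to F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma$ be the group of all additive homomorphisms $F\to\R/\Z$, continuous or not. The rule $(c\gamma)(\alpha)\eqdef\gamma(\alpha c)$ makes it an $F$-vector space. For $f\colon X\to F$ define
\[
\hat f(\alpha)\eqdef\lim\psi(\alpha f(x)).
\]
Limits in $\R/\Z$ exist and are additive. So $\hat f\in\Gamma$, and the map $f\mapsto\hat f$ is $F$-linear. As $\psi\neq0$, there is a linear functional $\Lambda\colon\Gamma\to F$ with $\Lambda(\psi)=1$. Set $\Lim f\eqdef\Lambda(\hat f)$. If $\lim f=c$, then $\hat f=c\psi$ by the continuity of $\psi$, which gives (L1). Applying \eqref{eq:same} to $v\mapsto\psi(\alpha g(v))$ for each $\alpha$ gives (L2).
\end{proof}

By (L1), functions that agree almost everywhere have the same $\Lim$. We apply $\Lim$ to vector-valued functions coordinatewise, so that it commutes with linear maps.

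The letters of $z$ will have the form $\Lim\beta^{-\nu(x)}x$ for certain functions $\nu\colon X\to\Z$. To use (L2) we need comparable exponents to be exactly equal, so we normalize them. Fix a set $R$ of representatives for the cosets of the subgroup of $\R/\Z$ generated by $\sqrt2$. Call $\nu\colon X\to\Z$ a \emph{scale} if $\lim(\sqrt2\,\nu\bmod1)\in R$. Since $\sqrt2$ is irrational, for each $\nu\colon X\to\Z$ there is exactly one integer $h$ such that $\nu+h$ is a scale, and $h$ is determined by $\lim(\sqrt2\,\nu\bmod 1)$.

Write $\nu\gg\nu'$ if $\nu-\nu'$ tends to $+\infty$. If two scales satisfy neither $\nu\gg\nu'$ nor $\nu'\gg\nu$, then $\nu-\nu'$ is almost everywhere equal to a constant, which must be $0$. Thus $\gg$ linearly orders the scales, once we identify those that agree almost everywhere.

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
We build subspaces $0=V_0\subset V_1\subset\dotsb\subset V_m$ of $F^d$ with $\dim V_a=a$. Suppose $V_{a-1}$ is known. By \eqref{eq:same}, whether $x(i)\in V_{a-1}$ holds almost everywhere does not depend on $i$. If it holds, stop and put $m=a-1$. Otherwise $x(i)\notin V_{a-1}$ almost everywhere. Choose a projection $P_a$ of $F^d$ with kernel $V_{a-1}$, and define
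\[
g_a(v)\eqdef\bigl\lfloor\log_{\abs\beta}\norm{P_av}\bigr\rfloor+h_a\quad\text{for }v\notin V_{a-1},
\]
with $g_a=0$ on $V_{a-1}$. Here the integer $h_a$ is chosen to make $\nu_{i,a}(x)\eqdef g_a(x(i))$ a scale. By \eqref{eq:same}, the same $h_a$ works for every $i$. Outside $V_{a-1}$, the norm of $\beta^{-g_a(v)}P_av$ lies between two positive constants. So
\begin{equation}\label{eq:u}
u_a\eqdef\lim\beta^{-\nu_{i,a}}P_ax(i)
\end{equation}
is a nonzero vector in the image of $P_a$, and it does not depend on $i$. Set $V_a\eqdef V_{a-1}\oplus Fu_a$.

For $a<m$ we have $P_{a+1}P_a=P_{a+1}$ and $P_{a+1}u_a=0$. Applying $P_{a+1}$ to \eqref{eq:u} shows that $\beta^{-\nu_{i,a}}P_{a+1}x(i)$ tends to $0$. Hence
\[
\nu_{i,1}\gg\nu_{i,2}\gg\dotsb\gg\nu_{i,m}.
\]
For $\ell\in\cL$, let $\mu_\ell$ be the scale that differs from $\lfloor\log_{\abs\beta}\abs{\ell(x)}\rfloor$ by a constant. List the distinct scales among all the $\nu_{i,a}$ and $\mu_\ell$ as $\tau_1\gg\dotsb\gg\tau_T$, and put
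\[
z_t\eqdef\Lim\beta^{-\tau_t}x.
\]
By linearity, each $z_t$ solves \eqref{eq:system}. Fix $i$, and let $t_1<\dotsb<t_m$ be the positions with $\tau_{t_a}=\nu_{i,a}$.\smallskip

\textbf{Claim 1:} \textit{The pivots of $z(i)$ are $t_1,\dotsc,t_m$.} All letters of $z(i)$ lie in $V_m$, because $x(i)\in V_m$ almost everywhere. By (L1) and \eqref{eq:u}, the vector $P_az_t(i)=\Lim\beta^{-\tau_t}P_ax(i)$ is $0$ for $t<t_a$ and is $u_a$ for $t=t_a$. So $t_a$ is the first position whose letter is outside $V_{a-1}$. It follows that $z_{t_a}(i)\in V_a\setminus V_{a-1}$, that the letters at $t_1,\dotsc,t_a$ span $V_a$, and that no other position is a pivot.\smallskip

\textbf{Claim 2:} \textit{The $a$th letter of $\sk(z(i))$ does not depend on $i$.} By Claim~1 this letter is $\Lim\beta^{-g_a(x(i))}x(i)$. Apply (L2) to the coordinates of the map $v\mapsto\beta^{-g_a(v)}v$.\smallskip

Thus $z$ is coherent. Finally, consider $\ell(z_t)=\Lim\beta^{-\tau_t}\ell(x)$. By (L1), it is $0$ if $\tau_t\gg\mu_\ell$. If $\tau_t=\mu_\ell$, it is the ordinary limit of a function whose absolute value lies almost everywhere between two positive constants. This limit is nonzero, and it is positive when $F=\R$ and $\ell>0$ on $X$.
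\end{proof}

It remains to return to the field over which the system is defined.
\begin{lemma}\label{lem:descent}
Let \eqref{eq:system} have coefficients in a subfield $K$ of $F$. If it has a nonzero coherent sequence $z$ over $F$, then it has a nonzero coherent sequence $z'$ over $K$. If $K=\Q$, $F=\R$, and $\ell(z)$ is positive for each $\ell$ in a finite set of rational forms, then we may take each $\ell(z')$ to be positive.
\end{lemma}
\begin{proof}
Let $E\subseteq F$ be the $K$-span of the coordinates of $z_1,\dotsc,z_T$, and let $\phi_1,\dotsc,\phi_s\colon E\to K$ be a basis of its dual. We apply these maps to vectors coordinatewise, and call $\phi_1(v)\dotsb\phi_s(v)$ the \emph{block} of $v$. A linear form $\ell$ with coefficients in $K$ satisfies $\ell(\phi_j(v))=\phi_j(\ell(v))$. So it vanishes at $v$ if and only if it vanishes on the block of $v$. For a word $w$, let $w'$ be obtained by replacing each letter by its block. Then $z'$ is a nonzero sequence of solutions over $K$.

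Suppose $t$ is not a pivot of $w=z(i)$. A form over $K$ that vanishes on the blocks of $w_1,\dotsc,w_{t-1}$ vanishes at these letters, hence at $w_t$, and hence on the block of $w_t$. So this block lies in the $K$-span of the earlier ones, and contains no pivot of $w'$. Deleting all such blocks shows that $\sk(w')=\sk(\sk(w)')$. Therefore $z'$ is coherent.

In the real case, the first nonzero letters of the words $\ell(z)$ are finitely many positive elements of $E$. Define $\phi_1$ by sending each element of a basis of $E$ to a nearby rational number. If the approximations are close enough, $\phi_1$ is nonzero and is positive on all these letters. Complete it to a basis of the dual. Then each $\ell(z')$ is positive.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. All three statements hold if $\cL$ is empty, so assume it is not. Proposition~\ref{prop:nec}, applied to the set $X$ of integer solutions on which all $\ell\in\cL$ are positive, shows that (a) implies (c). By Lemma~\ref{lem:descent}, (c) implies (b), and by Proposition~\ref{prop:suff}, (b) implies (a).

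\section{Extension to other fields and groups}\label{sec:other}
\begin{proof}[Proof of Theorem~\ref{thm:field}]
Suppose $z$ is a nonzero coherent sequence, and let $\chi$ be a finite coloring of $K^d\setminus\{0\}$, extended arbitrarily to $0$. Take $n$ and $\cP$ from Lemma~\ref{lem:uniform} for $S=\{z(1),\dotsc,z(k)\}$. By \eqref{eq:sk}, each of the words $p\sub{z(i)}$ with $p\in\cP$ has a nonzero letter. As $K^n$ is not a finite union of proper subspaces, there is $c\in K^n$ such that $\pi(w)\eqdef\sum_s c_sw_s$ is nonzero on all these words. If $p$ is the word given by the lemma for $\chi\circ\pi$, then $\pi(p\sub{z})$ is a monochromatic solution in nonzero vectors.

For the converse, let $K_0$ be the subfield generated by the entries of the $A_i$. It is a finite extension of a field of rational functions in finitely many variables over the prime field. The latter embeds into $\R$ or, in positive characteristic, into the field of Laurent series over the prime field, as these have infinite transcendence degree. A finite extension of a local field is local, so we may regard $K_0$ as a subfield of a local field $F$. Since $K_0$ is countable, $F$ has infinite dimension over $K_0$.

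Suppose some $r$-coloring of $F^d\setminus\{0\}$ has no monochromatic solution. The coordinates of any finite subset of $K^d\setminus\{0\}$ span a finite-dimensional $K_0$-space. A $K_0$-linear injection of this space into $F$ takes solutions to solutions, so the subset has an $r$-coloring with no monochromatic solution. By compactness, so does $K^d\setminus\{0\}$, contrary to the assumption.

Hence every finite coloring of $F^d$ has a monochromatic solution with $x(1)\neq0$. By the remark on finite unions, a fixed coordinate $\ell$ of $x(1)$ may be required to be nonzero. Proposition~\ref{prop:nec} and Lemma~\ref{lem:descent} give a nonzero coherent sequence over $K_0$. It is coherent over $K$ too, since extending the field does not affect linear dependence.
\end{proof}

Theorem~\ref{thm:vector} also settles the question of \cite{bjm} for every finitely generated abelian group $G=\Z^d\oplus H$, where $H$ is finite. A homomorphism $A\colon G^k\to G^m$ induces a system \eqref{eq:system} on $G/H=\Z^d$. We claim that $Ax=0$ has a monochromatic solution in every finite coloring of $G\setminus\{0\}$ if and only if it has a constant solution in $H\setminus\{0\}$ or the induced system has a nonzero coherent sequence. Sufficiency holds because the injection $v\mapsto(\abs{H}v,0)$ takes solutions of the induced system to solutions of $Ax=0$. If both conditions fail, Theorem~\ref{thm:vector} provides a finite coloring of $\Z^d\setminus\{0\}$ with no monochromatic solution. Pull it back to $G\setminus H$, and give each element of $H\setminus\{0\}$ a new color.

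\section{Open problems}\label{sec:open}
\begin{itemize}
\item Rado's condition can be tested in polynomial time. Is the same true of the condition in Theorem~\ref{thm:vector}, with $d$ part of the input?
\item If a system is graph-regular, then every long enough sequence of distinct reals has a monotone subsequence indexed by a solution with distinct entries. Which other systems have this property?
\item Our results do not cover arbitrary endomorphisms of abelian groups of infinite rank. What replaces the skeleton there?
\end{itemize}

\end{document}
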